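\documentclass{amsart}
\usepackage{parskip,hyperref,enumitem}
\usepackage{mathtools,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{propn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}

\title{Non-ordinary loci of projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n \ge 2$ and $d \ge n+1$, with $(n,d) \ne (2,3)$. We prove that in every positive characteristic, the Hasse--Witt determinant of the universal hypersurface of degree $d$ in $\PP^n$ is absolutely irreducible. Hence the non-ordinary smooth hypersurfaces form an integral divisor. This carries irreducibility theorems of Chai and Ekedahl--van der Geer from quartic curves and surfaces to all degrees and dimensions. A weight computation on reducible hypersurfaces reduces the problem to quartics, where we use two explicit families and the Jacobian ring.
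\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety of dimension $m$ over an algebraically closed field $k$ of characteristic $p>0$. Frobenius induces a $p$-linear operator on $H^m(X,\OO_X)$, whose matrix is the \emph{Hasse--Witt matrix} of $X$. We call $X$ \emph{ordinary} if this matrix is invertible. For curves and K3 surfaces this is the usual notion; in general it is weaker than ordinarity in the sense of Bloch--Kato.

This paper describes the non-ordinary locus in the space of hypersurfaces. If $X=V(F)\subset\PP^n$ has degree $d\ge n+1$, then its Hasse--Witt matrix has size
\[ N=\binom{d-1}{n}, \]
and the entries are certain coefficients of $F^{p-1}$. The determinant $\Delta_{n,d}$ is therefore a form of degree $(p-1)N$ in the coefficients of $F$, defined over $\FF_p$ (Definition \ref{def HW}). Koblitz \cite{Koblitz} and Miller \cite{Miller} showed in the 1970s that $\Delta_{n,d}\neq0$, so the non-ordinary hypersurfaces form a divisor. We determine its components and their multiplicities.

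\begin{thm}\label{main}
Let $p$ be any prime, and let $n\ge2$ and $d\ge n+1$ with $(n,d)\ne(2,3)$. Then $\Delta_{n,d}$ is irreducible over $k$.
\end{thm}

\begin{cor}\label{cor divisor}
For $p,n,d$ as in Theorem \ref{main}, the non-ordinary locus in the space of smooth hypersurfaces of degree $d$ in $\PP^n_k$, with the scheme structure defined by $\Delta_{n,d}$, is a nonempty integral divisor. In particular, the non-ordinary smooth plane curves of any fixed degree $d\ge4$ form an irreducible family.
\end{cor}

Absolute irreducibility also tells us how often ordinarity fails over a finite field.

\begin{cor}\label{cor count}
Fix $p,n,d$ as in Theorem \ref{main}, and let $q$ run over the powers of $p$. Among the forms of degree $d$ over $\FF_q$ that define smooth hypersurfaces in $\PP^n$, the proportion defining non-ordinary ones is $q^{-1}+O(q^{-3/2})$.
\end{cor}

The obstacle to proving Theorem \ref{main} is that $\Delta_{n,d}$ tends to factor on the families where it can be computed. For example, let $p$ be odd and consider the quartic surfaces
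\[ f(x_0,x_1)+g(x_2,x_3)=0. \]
Here $\Delta_{3,4}$ is, up to sign, the product of the Hasse invariants of the curves $y^2=f$ and $y^2=g$. Each of these has at least one factor for every supersingular $j$-invariant. One has to show that these factors, whose number grows with $p$, all come from a single factor of $\Delta_{3,4}$.

\subsection{Weights}
Our main tool passes irreducibility from one pair $(n,d)$ to the next.

\begin{thm}\label{induction}
Let $n\ge2$ and $d\ge n+1$. Suppose that either
\begin{enumerate}[label=(\alph*)]
\item $\Delta_{n-1,d-1}$ is irreducible, or
\item $d\ge n+2$ and $\Delta_{n,d-1}$ is irreducible.
\end{enumerate}
Then $\Delta_{n,d}$ is irreducible.
\end{thm}

On hypersurfaces $x_0G=0$, the determinant $\Delta_{n,d}$ splits into two pieces. One comes from $V(G)$, and the other from its intersection with the hyperplane $x_0=0$. These pieces have different weights under rescaling of $x_0$, whereas a factor of $\Delta_{n,d}$ gives the same weight to every variable. This forces each factor to contain the same fraction of both pieces. So it is enough that one piece cannot be subdivided.

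\subsection{Proof structure}
In characteristic $2$, the form $\Delta_{2,3}$ is linear, and Theorem \ref{induction} does everything. In odd characteristic we need two starting points, $(2,4)$ and $(3,4)$, and we treat both in the same way. Suppose that the determinant is a product $PQ$ of nonconstant forms. We find a \emph{smooth} quartic, in an explicit family, at which $P$ and $Q$ both vanish. We then compute the Taylor expansion of the determinant at that quartic using its Jacobian ring, and see that it is not the expansion of such a product.

\subsection{What else is known}

\subsubsection{Ordinary loci}
Generic ordinarity of complete intersections in the stronger sense of Bloch--Kato is proved in \cite{Illusie}. Adolphson--Sperber \cite{AS} gave a short proof that $\Delta_{n,d}\ne0$ which also applies to many sparse families.

Components have been harder to control. The $p$-rank strata of the moduli space of curves are studied in \cite{AP}, and \cite{BDGPY} gives numerical evidence about the number of components in the hyperelliptic case. Chen \cite{Chen} raises the irreducibility problem for the Hasse polynomials of one family of exponential sums, and proves it for some small primes.

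\subsubsection{Necessity of the hypotheses}
If $d\le n$, the Hasse--Witt matrix is empty. If $n=1$, a smooth hypersurface is a reduced finite scheme, so Frobenius is always bijective on its cohomology.

If $(n,d)=(2,3)$, the non-ordinary locus has at least as many components as there are supersingular $j$-invariants. It is therefore reducible for $p=11$ and for all $p\ge17$.

\subsubsection{Comparison to Chai and Ekedahl--van der Geer}
The non-ordinary locus in the moduli space of principally polarized abelian varieties of dimension at least $2$ is irreducible \cite{Chai,EG1}. The corresponding statement for polarized K3 surfaces, under restrictions on $p$, is in \cite{EG2}. Plane quartics and quartic surfaces dominate such moduli spaces, so the cases $(2,4)$ and $(3,4)$ of Theorem \ref{main} are essentially contained in those works. We give direct proofs of them, valid for all $p$.

The remaining cases are, to our knowledge, new, apart from the trivial one $p=2$, $d=n+1$. They cannot be read off from the results on moduli spaces. Already for plane curves of degree at least $5$, the family has positive codimension in the moduli space of curves, and an irreducible divisor may well restrict to a reducible one.

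Several of our ingredients have precedents. Koblitz \cite{Koblitz} degenerates to unions of hyperplanes. Olechnowicz--Weinreich \cite[Lemma 2.2]{OW} test a determinant for irreducibility on a coordinate subspace, and Lemma \ref{restrict} is a version of that test for reducible restrictions. Lemma \ref{differentiate} is an argument of Bhatt--Singh \cite[Lemma 3.3 and Theorem 3.5]{BS}. Proposition \ref{local surface} is a form of Ogus's description of the singularities of the non-ordinary locus of K3 surfaces \cite{Ogus}. Playing such local information against the intersection of two components is the strategy of \cite{EG1,EG2}.

Our results concern only the first step of the $p$-rank stratification, and only hypersurfaces. We do not answer the following questions.

\begin{q}
For $d\ge5$, is every $p$-rank stratum of the space of smooth plane curves of degree $d$ irreducible?
\end{q}

\begin{q}
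Does Theorem \ref{main} hold for complete intersections of positive dimension and positive geometric genus, other than curves of genus one?
\end{q}

\subsection{Outline of paper}
Section \ref{sec:prelim} collects the algebra that we need. Section \ref{sec:HW} defines $\Delta_{n,d}$ and proves Theorem \ref{induction}. Section \ref{sec:local} expands $\Delta_{n,4}$ at a smooth quartic. Section \ref{sec:eg} constructs the quartics to which these expansions are applied. Section \ref{sec:end} deduces Theorem \ref{main} and its corollaries.

\section{Preliminaries}\label{sec:prelim}

Throughout, we use the following notation:
\begin{center}
\begin{tabular}{cl}
$k$ & an algebraically closed field of characteristic $p>0$\\
$e$ & the integer $(p-1)/2$, when $p$ is odd\\
$S$ & the graded ring $k[x_0,\dots,x_n]$\\
$[x^a]F$ & the coefficient of the monomial $x^a$ in $F$.
\end{tabular}
\end{center}

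\subsection{Facts about polynomials}

\begin{lem}[restricting a factor]\label{restrict}
Let $D$ be a form on a vector space $V$, and let $W\subseteq V$ be a subspace with $D|_W=D_1D_2\ne0$. If $P$ divides $D$, then $P|_W$ is a nonzero form of degree $\deg P$. Moreover, $P|_W=P_1P_2$ for some forms $P_i$ dividing $D_i$.
\end{lem}

\begin{proof}
A factor of a nonzero form is a form. The restriction $P|_W$ divides $D_1D_2$, so it is nonzero, and unique factorization gives $P_1$ and $P_2$.
\end{proof}

\begin{defn}
A polynomial $D$ on $V$ \emph{splits to second order} at $v\in V$ if the polynomial $w\mapsto D(v+w)$ has no constant or linear term, and its quadratic term is a product of two linear forms (possibly zero).
\end{defn}

The following observation is immediate from multiplying Taylor expansions.

\begin{lem}\label{crossing}
If $D=PQ$ and $P(v)=Q(v)=0$, then $D$ splits to second order at $v$.
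\end{lem}

We will often use the congruence $\binom{p-1}{j}\equiv(-1)^j \pmod p$, valid for $0\le j\le p-1$.

\begin{lem}\label{quadratic}
Let $p$ be odd. In any commutative $\FF_p$-algebra,
\[ [X^{p-1}](aX^2+bX+c)^{p-1}=(b^2-4ac)^e. \]
\end{lem}

\begin{proof}
The left side is $\sum_{j=0}^e\binom{p-1}{2j}\binom{2j}{j}(ac)^jb^{2(e-j)}$. Modulo $p$ we have $\binom{p-1}{2j}=1$ and $e=-1/2$, so that $\binom{2j}{j}=(-4)^j\binom{e}{j}$. Now apply the binomial theorem.
\end{proof}

\subsection{Inverse polynomials}
Let $E$ be the top local cohomology module of $S$ at the origin. It has a basis of monomials $x^{-u}$, with $u\in\ZZ_{>0}^{n+1}$. Concretely, $E$ is the quotient of $S[(x_0\cdots x_n)^{-1}]$ by the span of the monomials having some nonnegative exponent. It carries the following structures.
\begin{itemize}
\item Frobenius acts injectively, by $\xi=\sum c_ux^{-u}\mapsto\xi^p=\sum c_u^px^{-pu}$.
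\item The derivations $\partial_i=\partial/\partial x_i$ act on $E$. They satisfy the Leibniz rule and annihilate every $\xi^p$.
\item The group $\GL_{n+1}(k)$ acts on $E$, compatibly with Frobenius and with its action on $S$.
\item Write $\langle\eta\rangle$ for the coefficient of $(x_0\cdots x_n)^{-1}$ in $\eta$. Then $(H,\eta)\mapsto\langle H\eta\rangle$ is a perfect pairing $S_j\times E_{-j-n-1}\to k$.
\end{itemize}

\subsection{Jacobian rings of quartics}\label{sec:jac}
Let $p$ be odd, and let $F\in S_4$ define a smooth hypersurface. Put
\[ J=(\partial_0F,\dots,\partial_nF),\qquad R=S/J. \]
Euler's identity gives $F\in J$, so the partial derivatives have no common zero in $\PP^n$. They therefore form a regular sequence of cubics. It follows that $R$ is Gorenstein with Hilbert series $(1+t+t^2)^{n+1}$. In particular, $R_j=0$ for $j>2n+2$, and multiplication
\[ R_j\times R_{2n+2-j}\to R_{2n+2}\cong k \]
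is a perfect pairing. The elements of $E_{-j-n-1}$ annihilated by $J$ define linear functionals on $R_j$, and nonzero elements define nonzero functionals.

\section{Hasse--Witt determinants}\label{sec:HW}

\subsection{Definition and weights}

\begin{defn}\label{def HW}
Let $n\ge0$ and $d\ge1$. For $F\in S_d$, define the $p$-linear operator
\[ \Phi_F:E_{-d}\to E_{-d},\qquad \xi\mapsto F^{p-1}\xi^p. \]
The monomial basis of $E_{-d}$ is indexed by $U_{n,d}=\{u\in\ZZ_{>0}^{n+1}:\sum u_i=d\}$, a set of size $\binom{d-1}{n}$. In this basis $\Phi_F$ has matrix
\[ A(F)=\big([x^{pu-v}]F^{p-1}\big)_{v,u\in U_{n,d}}. \]
The \emph{Hasse--Witt determinant} is the polynomial $\Delta_{n,d}(F)=\det A(F)$ on $S_d$. When $d\le n$, it equals $1$.
\end{defn}

For $n\ge2$ and $X=V(F)$, the connecting map identifies $H^{n-1}(X,\OO_X)$ with $H^n(\PP^n,\OO(-d))=E_{-d}$, and it identifies Frobenius with $\Phi_F$ \cite[2.3.7.14]{Katz}. So $A(F)$ is the Hasse--Witt matrix of $X$.

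\begin{lem}[splitting off a hyperplane]\label{hyperplane}
Let $n\ge1$ and $d\ge2$. For $G\in S_{d-1}$, put $\overline G=G(0,x_1,\dots,x_n)$. Then
\[ \Delta_{n,d}(x_0G)=\Delta_{n,d-1}(G)\,\Delta_{n-1,d-1}(\overline G). \]
Consequently, none of the polynomials $\Delta_{n,d}$ is zero.
\end{lem}

\begin{proof}
For $u\in U_{n,d}$, write $u'=u-(1,0,\dots,0)$. The $(v,u)$ entry of $A(x_0G)$ is
\[ [x^{pu-v}]\,x_0^{p-1}G^{p-1}=[x^{pu'-v'}]\,G^{p-1}. \]
This vanishes when $u'_0=0<v'_0$, so the matrix is block triangular. The indices with $u'_0>0$ are the elements of $U_{n,d-1}$, and their block is $A(G)$. Those with $u'_0=0$ correspond to the elements of $U_{n-1,d-1}$, and their block is $A(\overline G)$.

Nonvanishing follows by induction, starting from $\Delta_{0,d}(ax_0^d)=a^{p-1}$ and from $\Delta_{n,d}=1$ for $d\le n$.
\end{proof}

\begin{lem}[weights]\label{weights}
Let $P$ be a factor of $\Delta_{n,d}$ of degree $m$. Then $w=md/(n+1)$ is an integer, and
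\[ P(F\circ g)=(\det g)^{w}P(F)\qquad\text{for all }g\in\GL_{n+1}(k). \]
\end{lem}

\begin{proof}
The operators $\Phi_{F\circ g}$ and $\Phi_F$ are conjugate under the action of $g$ on $E_{-d}$. Hence $\GL_{n+1}$ preserves the zero locus of $\Delta_{n,d}$. Being connected, it preserves each irreducible component. So it acts on every factor $P$ by a character, which must be a power of the determinant. Taking $g$ to be scalar gives the exponent.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{induction}]
Let $P$ be a factor of $\Delta_{n,d}$ of degree $m>0$. By Lemmas \ref{restrict} and \ref{hyperplane},
\[ P(x_0G)=P_1(G)\,P_2(\overline G), \]
where $P_1$ divides $\Delta_{n,d-1}$ and $P_2$ divides $\Delta_{n-1,d-1}$. Their degrees satisfy $m_1+m_2=m$.

Substitute $tx_0$ for $x_0$ in the form $x_0G$. By Lemma \ref{weights}, this multiplies $P(x_0G)$ by $t^{md/(n+1)}$. We can also compute the effect from the right side. The leading factor $x_0$ contributes $t^m$, the factor $P_1(G)$ contributes $t^{m_1(d-1)/(n+1)}$, and $\overline G$ is unchanged. Therefore $md=m(n+1)+m_1(d-1)$, which gives
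\[ m_1=\frac{d-n-1}{d-1}\,m,\qquad m_2=\frac{n}{d-1}\,m. \]

In case (a), we have $m_2>0$, so $P_2$ is a scalar multiple of $\Delta_{n-1,d-1}$. Thus
\[ m=\frac{d-1}{n}\,(p-1)\binom{d-2}{n-1}=(p-1)\binom{d-1}{n}. \]
In case (b), we have $m_1>0$, so $P_1$ is a scalar multiple of $\Delta_{n,d-1}$. Thus
\[ m=\frac{d-1}{d-n-1}\,(p-1)\binom{d-2}{n}=(p-1)\binom{d-1}{n}. \]
In both cases $\deg P=\deg\Delta_{n,d}$.
\end{proof}

\section{Expansions at smooth quartics}\label{sec:local}

In this section $p$ is odd, $F\in S_4$ defines a smooth hypersurface, and $J$ and $R$ are as in \S\ref{sec:jac}.

\begin{lem}\label{differentiate}
Let $\xi\in E_{-4}$ be nonzero with $\Phi_F(\xi)=0$. Let $r$ be the least nonnegative integer such that $F^r\xi^p=0$. Then $1\le r\le p-1$, the nonzero element $F^{r-1}\xi^p$ is annihilated by $J$, and
\[ 4(p-r+1)\le3(n+1). \]
\end{lem}

\begin{proof}
We have $r\ge1$ because $\xi^p\ne0$, and $r\le p-1$ because $\Phi_F(\xi)=0$. Applying $\partial_i$ to $F^r\xi^p=0$ gives $r(\partial_iF)F^{r-1}\xi^p=0$. Since $r$ is invertible in $k$, the ideal $J$ annihilates $F^{r-1}\xi^p$.

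This element has degree $-4(p-r+1)$. It therefore defines a nonzero functional on $R_j$ for $j=4(p-r+1)-n-1$, and so $j\le2n+2$.
\end{proof}

\subsection{Surfaces}

\begin{propn}\label{local surface}
Let $n=3$. Then $\Delta_{3,4}$ does not split to second order at $F$.
\end{propn}

\begin{proof}
We may assume that $\Delta_{3,4}(F)=0$. The space $E_{-4}$ is spanned by $\xi=(x_0x_1x_2x_3)^{-1}$, so $\Phi_F(\xi)=0$. For $G\in S_4$,
\[ \Delta_{3,4}(F+G)=\langle(F+G)^{p-1}\xi^p\rangle=-\langle GF^{p-2}\xi^p\rangle+\langle G^2F^{p-3}\xi^p\rangle+\cdots, \]
where the omitted terms have degree at least $3$ in $G$. Lemma \ref{differentiate} leaves two possibilities.

If $r=p-1$, then $F^{p-2}\xi^p\ne0$, and the linear term is nonzero.

If $r=p-2$, then $F^{p-3}\xi^p$ defines a nonzero functional on $R_8$. The quadratic term is then the pullback to $S_4$ of a nondegenerate quadratic form on $R_4$. Its rank is $\dim R_4=19$, whereas a product of two linear forms has rank at most $2$.
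\end{proof}

\subsection{Curves}

\begin{propn}\label{local curve}
Let $n=2$, and suppose that the $3\times3$ matrix $A(F)$ has rank $1$. Then $\Delta_{2,4}$ does not split to second order at $F$.
\end{propn}

\begin{proof}
Choose a basis $\xi_1,\xi_2,\xi_3$ of $E_{-4}$ such that $\xi_1,\xi_2$ span the kernel of $\Phi_F$. Choose a basis $\lambda_1,\lambda_2,\lambda_3$ of the dual space $S_1$ such that $\lambda_1,\lambda_2$ pair to zero with $\Phi_F(\xi_3)$. Up to a nonzero constant,
\[ \Delta_{2,4}(F+G)=\det\big(\langle\lambda_i(F+G)^{p-1}\xi_j^p\rangle\big)_{1\le i,j\le3}. \]
At $G=0$, the $(3,3)$ entry is the only nonzero one. So the quadratic term in $G$ is a nonzero multiple of
\[ \det\big(\langle\lambda_iG\eta_j\rangle\big)_{1\le i,j\le2},\qquad\text{where }\eta_j=F^{p-2}\xi_j^p. \tag{$*$} \]

For every nonzero $\xi$ in the kernel of $\Phi_F$, Lemma \ref{differentiate} forces $r=p-1$. Taking $\xi=c_1\xi_1+c_2\xi_2$, we find that $c_1^p\eta_1+c_2^p\eta_2$ is nonzero and is annihilated by $J$. Hence $\eta_1$ and $\eta_2$ define linearly independent functionals on $R_5$.

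Fix an isomorphism $\theta:R_6\to k$. By Gorenstein duality, there are linearly independent forms $\mu_1,\mu_2\in R_1=S_1$ such that
\[ \langle H\eta_j\rangle=\theta(\mu_jH)\qquad(H\in S_5). \]
For $B\in S_2$, let $\{B\}$ denote the linear form $G\mapsto\theta(BG)$ on $S_4$. The map $B\mapsto\{B\}$ is injective, because $S_2=R_2$ is dual to $R_4$. In this notation, $(*)$ is
\[ \{\lambda_1\mu_1\}\{\lambda_2\mu_2\}-\{\lambda_1\mu_2\}\{\lambda_2\mu_1\}. \]
Changing the basis of either plane $k\lambda_1+k\lambda_2$ or $k\mu_1+k\mu_2$ only rescales this expression. So, for a suitable basis $x,y,z$ of $S_1$, it is a nonzero multiple of
\[ \{x^2\}\{y^2\}-\{xy\}^2\qquad\text{or}\qquad\{x^2\}\{yz\}-\{xz\}\{xy\}, \]
according as the two planes are equal or distinct. These quadratic forms have ranks $3$ and $4$, so neither is a product of linear forms.
\end{proof}

\section{The Examples}\label{sec:eg}

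We continue to assume that $p$ is odd. It remains to find smooth quartics at which two given factors of the determinant both vanish.

\subsection{Sums of binary quartics}

\begin{propn}\label{surface}
The polynomial $\Delta_{3,4}$ is irreducible.
\end{propn}

\begin{proof}
For a binary quartic $f(x,y)$, put $h(f)=[x^{p-1}y^{p-1}]f^e$. In the expansion of $(f(x_0,x_1)+g(x_2,x_3))^{p-1}$, only the term $f^eg^e$ can contain the monomial $(x_0x_1x_2x_3)^{p-1}$. Therefore
\[ \Delta_{3,4}\big(f(x_0,x_1)+g(x_2,x_3)\big)=(-1)^e\,h(f)\,h(g). \]
Note that $h(x^2y^2)=1$.

Every nonconstant factor of $h$ vanishes at some squarefree quartic. Indeed, the quartics that are not squarefree form an irreducible proper closed subset. If the zero locus of the factor lay in this subset, then it would be the whole subset, and $h$ would vanish at $x^2y^2$.

Now suppose that $\Delta_{3,4}=PQ$ with $P$ and $Q$ nonconstant. By Lemma \ref{restrict},
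\[ P(f+g)=P_1(f)P_2(g),\qquad Q(f+g)=Q_1(f)Q_2(g), \]
where all four forms $P_i,Q_i$ divide $h$. The diagonal matrix with entries $t,t,t^{-1},t^{-1}$ sends $f+g$ to $t^4f+t^{-4}g$, and it leaves $P$ and $Q$ invariant by Lemma \ref{weights}. Hence
\[ \deg P_1=\deg P_2=\tfrac12\deg P>0, \]
and similarly for $Q$.

Choose squarefree $f$ and $g$ with $P_1(f)=0$ and $Q_2(g)=0$. Since $p\nmid4$, the partial derivatives of a squarefree binary quartic vanish simultaneously only at the origin. So $F=f(x_0,x_1)+g(x_2,x_3)$ defines a smooth surface. We have $P(F)=Q(F)=0$, and Lemma \ref{crossing} contradicts Proposition \ref{local surface}.
\end{proof}

\subsection{Ciani quartics}
To a symmetric matrix $M=(m_{ij})_{0\le i,j\le2}$ we attach the plane quartic
\[ F_M=\sum_{i,j}m_{ij}x_i^2x_j^2. \]
We have $\partial_iF_M=4x_i\sum_jm_{ij}x_j^2$. At a singular point, the squares of the nonzero coordinates thus give a kernel vector of a principal submatrix of $M$. Hence $F_M$ is smooth whenever all principal minors of $M$ are nonzero. We write $(c_{ij})=\adj M$ for the adjugate matrix.

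\begin{lem}\label{ciani}
The matrix $A(F_M)$ is diagonal. Its diagonal entries are
\[ h_i(M)=(-1)^e\,[X^eY^e]\big(c_{ll}X^2-2c_{jl}XY+c_{jj}Y^2\big)^e, \]
where $\{i,j,l\}=\{0,1,2\}$.
\end{lem}

\begin{proof}
The set $U_{2,4}$ consists of the three permutations of $(2,1,1)$. All exponents in $F_M^{p-1}$ are even, and $pu-v$ has even coordinates only if $u=v$. So $A(F_M)$ is diagonal.

By symmetry it suffices to treat $u=(2,1,1)$. Put $Z=x_0^2$, $X=x_1^2$, and $Y=x_2^2$. Then $F_M=aZ^2+bZ+c$, where
\[ a=m_{00},\qquad b=2(m_{01}X+m_{02}Y),\qquad c=m_{11}X^2+2m_{12}XY+m_{22}Y^2. \]
The entry in question is $[Z^{p-1}X^eY^e]F_M^{p-1}$, which equals $[X^eY^e](b^2-4ac)^e$ by Lemma \ref{quadratic}. Finally,
\[ b^2-4ac=-4\big(c_{22}X^2-2c_{12}XY+c_{11}Y^2\big), \]
and $4^e=1$ in $k$.
\end{proof}

The three entries become functions of separate variables after a change of parameters. Let
\[ T=\begin{pmatrix}1&t_2&t_1\\ t_2&1&t_0\\ t_1&t_0&1\end{pmatrix},\qquad L(t)=[X^e](X^2-2tX+1)^e. \]
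Since $\adj(\adj T)=(\det T)\,T$, Lemma \ref{ciani} gives
\begin{equation}\label{separate}
h_i(\adj T)=(-1)^e(\det T)^e\,L(t_i)\qquad(i=0,1,2).
\end{equation}
We have $L(1)=1$ and $L(-1)=(-1)^e$, so $\pm1$ are not roots of $L$.

\begin{lem}\label{root}
Let $P$ be a nonconstant factor of $\Delta_{2,4}$. Then $L$ has a root $\alpha$ such that the polynomial $P(F_{\adj T})\in k[t_0,t_1,t_2]$ is divisible by $t_i-\alpha$ for each $i$.
\end{lem}

\begin{proof}
By Lemma \ref{restrict}, $P(F_M)$ is a nonconstant factor of $h_0h_1h_2$. We first show that it vanishes at some $M$ with
\begin{equation}\label{open}
(\det M)\,c_{00}\,c_{11}\,c_{22}\ne0.
\end{equation}
The four factors in \eqref{open} are irreducible polynomials in the $m_{ij}$. So it suffices to check that none of them divides $h_0h_1h_2$. Consider the matrices
\[ \begin{pmatrix}1&0&-1\\0&1&-1\\-1&-1&2\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}-1&1&1\\1&-1&1\\1&1&-1\end{pmatrix}. \]
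The first has determinant $0$, and all its cofactors equal $1$. The second has $c_{ii}=0$ for all $i$, and $c_{ij}=2$ for $i\ne j$. By Lemma \ref{ciani}, every $h_i$ takes the value $\pm1$ at both matrices. This proves the claim.

Take a zero $M$ of $P(F_M)$ satisfying \eqref{open}. Rescaling the variables $x_i$ replaces $M$ by $DMD$ for an arbitrary invertible diagonal matrix $D$, and it preserves the vanishing of $P$ by Lemma \ref{weights}. The diagonal entries of $M^{-1}$ are nonzero, so we may arrange that they all equal $1$. Then $M^{-1}$ is of the form $T$, and $M$ is a scalar multiple of $\adj T$.

Thus $P(F_{\adj T})$ vanishes at a point where $\det T\ne0$. By \eqref{separate}, it divides $(\det T)^{3e}L(t_0)L(t_1)L(t_2)$. So it is divisible by $t_i-\alpha$ for some $i$ and some root $\alpha$ of $L$. Permuting the variables $x_i$ permutes the $t_i$, and changes $P$ at most by a sign. The divisibility therefore holds for every $i$.
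\end{proof}

\begin{propn}\label{curve}
The polynomial $\Delta_{2,4}$ is irreducible.
\end{propn}

\begin{proof}
Suppose that $\Delta_{2,4}=PQ$ with $P$ and $Q$ nonconstant. Let $\alpha$ and $\beta$ be the roots of $L$ that Lemma \ref{root} provides for $P$ and $Q$, respectively. Put $t_0=\alpha$ and $t_1=\beta$. Then
\[ \det T=1-\alpha^2-\beta^2+2\alpha\beta t_2-t_2^2 \]
is a nonzero polynomial in $t_2$. Choose $t_2$ so that $\det T$, $L(t_2)$, and $1-t_2^2$ are all nonzero.

Let $M=\adj T$ and $F=F_M$. The principal minors of $M$ are $1-t_i^2$, $\det T$, and $(\det T)^2$. They are all nonzero, so $F$ is smooth. By \eqref{separate}, the matrix $A(F)$ has rank $1$. We have $P(F)=Q(F)=0$, and Lemma \ref{crossing} contradicts Proposition \ref{local curve}.
\end{proof}

\section{From quartics to all hypersurfaces}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{main}]
If $p$ is odd, then $\Delta_{2,4}$ and $\Delta_{3,4}$ are irreducible by Propositions \ref{curve} and \ref{surface}. If $p=2$, then $\Delta_{2,3}(F)=[x_0x_1x_2]F$ is linear. In that case $\Delta_{2,4}$ is irreducible by Theorem \ref{induction}(b), and $\Delta_{3,4}$ is irreducible by Theorem \ref{induction}(a).

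Now let $p$ be arbitrary. Starting from $(2,4)$, part (b) of Theorem \ref{induction} gives every pair $(2,d)$ with $d\ge4$. From these, part (a) gives every pair with $n\ge2$ and $d-n\ge2$. Starting from $(3,4)$, part (a) gives every pair with $n\ge3$ and $d-n=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor divisor}]
By Theorem \ref{main}, it is enough to show that $\Delta_{n,d}$ vanishes at some smooth hypersurface. The forms that are singular at a given point make up a linear subspace of $S_d$, and $\GL_{n+1}$ is transitive on points. Hence the singular forms make up an irreducible proper closed subset of $S_d$. If this subset contained the hypersurface $V(\Delta_{n,d})$, the two would be equal. But $x_0G$ is singular for every $G$, because $n\ge2$, and $\Delta_{n,d}(x_0G)\ne0$ for general $G$ by Lemma \ref{hyperplane}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor count}]
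The Lang--Weil theorem \cite{LW} states that a geometrically irreducible variety of dimension $s$ over $\FF_p$ has $q^s+O(q^{s-1/2})$ points over $\FF_q$. Apply it to the space of smooth forms, and to its non-ordinary locus. By Corollary \ref{cor divisor}, the latter is geometrically irreducible of codimension $1$. Dividing the two counts gives the result.
\end{proof}

\end{document}
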